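\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\kk{\Bbbk}
\def\BB{\mathbf{B}}
\def\EE{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\aa{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\Ainf{A_{\infty}}
\def\eqKS{\stackrel{\varkappa}{=}}
\let\act\triangleleft
\let\epsilon\varepsilon

\begin{document}

\title{A strict $E_\infty$-version of the Eilenberg--Moore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define an explicit natural action of the Barratt--Eccles operad on the two-sided bar construction of cochain algebras, over any commutative ring. It turns the Eilenberg--Moore isomorphism into a zigzag of two strict morphisms of $E_\infty$-algebras. More generally, the $E_n$-stage of the Barratt--Eccles operad acts on the two-sided bar construction of algebras over the $E_{n+1}$-stage of the surjection operad. We show that Franz's $\Ainf$-structure is naturally isomorphic to a strictly associative product contained in this action. We also prove that neither the loss of one level of commutativity nor the asymmetry of the construction can be removed.
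\end{abstract}

\maketitle

\section{Introduction}

The Eilenberg--Moore theorem computes the cohomology of the pull-back
\begin{equation}\label{eq:square}
\begin{tikzcd}
\tilde E \arrow{d}[left]{\tilde p} \arrow{r}{\tilde g} & E \arrow{d}{p}\\
X \arrow{r}{g} & B
\end{tikzcd}
\end{equation}
of a Serre fibration $p$ from the normalized cochains on the other three spaces. Under hypotheses recalled in Section~\ref{sec:em}, it says that the map
\[
f_1\colon \BB\bigl(C^*(X),C^*(B),C^*(E)\bigr)\to C^*(\tilde E),
\qquad x\otimes\bb\otimes e\mapsto \tilde p^*(x)\,\epsilon(\bb)\,\tilde g^*(e)
\]
from the two-sided bar construction is a quasi-isomorphism. The target is an algebra over the surjection operad $\cS$, hence over the Barratt--Eccles operad $\cE$ \cite{BF,MS}. One would like to see this structure on the source as well.

If $X$ is a point, Kadeishvili--Saneblidze \cite{KS} make the source a dga. For general $X$, Carlson--Franz \cite{CF} define a non-associative product $m_2$. The main theorem of Franz \cite{Franz} extends $m_2$ to an $\Ainf$-structure $(m_r)$ and $f_1$ to an $\Ainf$-morphism $f$. These constructions work for all homotopy Gerstenhaber algebras (hgas). They do not capture the commutativity of the cup product, nor the Steenrod operations.

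Recall that $\cS$ and $\cE$ are filtered by $E_n$-operads $\cS_n$ and $\cE_n$. An $\cE_1$-algebra is a dga, and an $\cS_2$-algebra is an hga. We write $\iota'$ and $\iota''$ for the inclusions of $A'$ and $A''$ into $\BB(A',A,A'')$. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $1\le n\le\infty$, and let $A'\leftarrow A\to A''$ be morphisms of $\cS_{n+1}$-algebras over a commutative ring. Then $\BB(A',A,A'')$ is naturally an $\cE_n$-algebra, and $\iota'$ is a morphism of $\cE_n$-algebras. In particular, \eqref{eq:square} gives natural morphisms of $\cE$-algebras
\[
\BB\bigl(C^*(X),C^*(B),C^*(E)\bigr)\longrightarrow
\BB\bigl(C^*(\tilde E),C^*(\tilde E),C^*(\tilde E)\bigr)\xleftarrow{\ \simeq\ } C^*(\tilde E)
\]
that together induce $H^*(f_1)$.
\end{theorem}

This is proved in Theorems~\ref{thm:action} and~\ref{thm:em}. The operations are finite sums of surjection operations with explicit signs. Among them are the strictly associative product
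\begin{equation}\label{eq:prod}
(a'\otimes\aa\otimes a'')\cdot(b'\otimes\bb\otimes b'')\eqKS
b'\,(a'\act\bb^{(1)})\otimes\aa\cdot\bb^{(2)}\otimes(a''\act\bb^{(3)})\,b''
\end{equation}
and its opposite, which we denote by $*$. Here $a\act[b_1|\dots|b_k]=\pm E_k(a;b_1,\dots,b_k)$ is an hga operation. The dga underlying the $\cE_n$-algebra has the product $*$. The next result shows that Theorem~\ref{thm:1} refines Franz's theorem.

\begin{theorem}\label{thm:2}
For hgas, the identity of $\BB(A',A,A'')$ extends to a natural $\Ainf$-isomorphism from Franz's structure $(m_r)$ to the dga structure \eqref{eq:prod}. For $\cS$-algebras the same is true of the product $*$.
\end{theorem}

The inclusion $\iota'$ is multiplicative for $*$, and $\iota''$ is so for \eqref{eq:prod}. Both are multiplicative for $m_2$. Franz suggests that the failure of associativity is unavoidable. We prove that it is, if one insists on this last property.

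\begin{theorem}\label{thm:3}
\textup{(i)} For finite $n$, the $\cE_n$-algebra of Theorem~\ref{thm:1} is in general not quasi-isomorphic to an $\cE_{n+1}$-algebra.

\textup{(ii)} There is no natural dga structure on $\BB(A',A,A'')$ for which both $\iota'$ and $\iota''$ are multiplicative, not even for triples of $\cS$-algebras.
\end{theorem}

Two special cases of Theorem~\ref{thm:1} are known. For $A'=A''=\kk$ the action is due to Fresse \cite{Fresse:note,Fresse:hopf}; see the introduction of \cite{Young} for the filtered statement. Our ``middle walks'' below are a reformulation of his admissible surjections. For $n=1$, the product \eqref{eq:prod} is, up to conventions, the one Safronov \cite[Sec.~3]{Safronov} obtained for brace modules in his work on coisotropic intersections.

Up to homotopy, it is also known that a derived tensor product of $E_{n+1}$-algebras is an $E_n$-algebra \cite{Lurie}, and that $C^*(\tilde E)$ is, under suitable hypotheses, a homotopy push-out of $E_\infty$-algebras \cite{Mandell}. Carlson \cite{Carlson} treats the ring structure on Tor for $E_2$- and $E_3$-algebras. The point of Theorem~\ref{thm:1} is that the action is strict, natural and explicit, and that it lives on the classical complex.

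The proof uses the cubical nature of the cobar construction, an idea going back to Adams and Baues \cite{Baues}. It was applied to one-sided constructions in \cite{KS}, and to $E_\infty$-structures on the cobar construction by Medina-Mardones--Rivera \cite{MR}.

Section~\ref{sec:prelim} collects background. We construct the action in Section~\ref{sec:action} and apply it to pull-backs in Section~\ref{sec:em}. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:compare} and~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bar constructions}

We use the conventions of \cite{Franz}. The ground ring $\kk\ne0$ is commutative. Algebras are cohomologically graded, unital and augmented (but see Remark~\ref{rem:unpointed}), and $\bar A=\ker\epsilon$. The symbol $\eqKS$ means that Koszul signs are suppressed, and $d(\varphi)=d\varphi-(-1)^{|\varphi|}\varphi d$ for a map $\varphi$.

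The bar construction $\BB A=\bigoplus_k(\mathbf s^{-1}\bar A)^{\otimes k}$ has the diagonal $\aa\mapsto\aa^{(1)}\otimes\aa^{(2)}$ and the twisting cochain $t\colon\BB A\to A$. The differential on $\BB(A',A,A'')=A'\otimes\BB A\otimes A''$ is $d_\otimes+\lambda-\rho$, where $d_\otimes$ is the tensor product differential and
\begin{align*}
\lambda(a'\otimes\aa\otimes a'')&\eqKS a'\,t(\aa^{(1)})\otimes\aa^{(2)}\otimes a'',\\
\rho(a'\otimes\aa\otimes a'')&\eqKS a'\otimes\aa^{(1)}\otimes t(\aa^{(2)})\,a''.
\end{align*}
The element $a'[a_1|\dots|a_k]a''$ has \emph{length} $k$. The part of the differential that lowers the length is called \emph{external}.

\subsection{Operads}\label{sec:operads}

We recall some facts from \cite{BF}, whose signs we use. Write $[r]=\{1,\dots,r\}$. An operad element of degree $j$ lowers cohomological degrees by $j$.

The complex $\cS(r)$ is spanned by the sequences $u=(u_1,\dots,u_\ell)$ in $[r]$ containing every label. The degree is $|u|=\ell-r$, and sequences with two equal neighbours are zero. The differential deletes entries. Composition replaces the occurrences of a label by consecutive overlapping segments of another sequence. Inserting the unit deletes a label if it occurs once and gives zero otherwise. The suboperad $\cS_n$ is spanned by the sequences without an alternating subsequence $(i,j,i,\dots)$ of length $n+2$.

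For integers $\nu=(\nu_1,\dots,\nu_\ell)$ put
\[
K(\nu)=\sum_{p<q,\ u_p>u_q}\nu_p\nu_q .
\]
Let $i_p=1$ if the label $u_p$ occurs again after position $p$, and $i_p=0$ otherwise. The operad $\cS$ acts on normalized chains by
\begin{equation}\label{eq:AW}
AW_u(y)=\sum(-1)^{K(\nu+i)+\sum_p i_pv_p}\;y_1\otimes\dots\otimes y_r .
\end{equation}
The sum is over all \emph{cuts} $0=v_0\le\dots\le v_\ell=\dim y$, with $\nu_p=v_p-v_{p-1}$. The label $j$ \emph{receives} the vertices of all intervals $[v_{p-1},v_p]$ with $u_p=j$, and $y_j$ is the simplex they span. On cochains, $u$ acts by the transpose of $AW_u$.

The complex $\cE(r)$ is spanned by the tuples $w=(w_0,\dots,w_{|w|})$ of total orders on $[r]$, again modulo those with equal neighbours. We write $<_k$ and $\min_k$ for the order $w_k$ and its minimum. The suboperad $\cE_n$ is spanned by the tuples in which any two elements change their relative order at most $n-1$ times. The Alexander--Whitney diagonal makes each $\cE_n$ a Hopf operad, so that tensor products of $\cE$-coalgebras are $\cE$-coalgebras.

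An $\cS_n$-algebra is an $\cE_n$-algebra via \emph{table reduction} $TR\colon\cE_n\to\cS_n$. To compute $TR(w)$, start with $U=[r]$ and $k=0$. Write down $\min_kU$, and then either delete this element from $U$ or increase $k$ by one. Repeat this so as to end with $U=\emptyset$ and $k=|w|$. Then $TR(w)$ is the sum of all sequences obtained.

Let $I=C(\Delta^1)$, with basis $(0)$, $(1)$, $(01)$.

\begin{lemma}\label{lem:interval}
The operation $w\in\cE(r)$ sends $(01)$ to $\sum\pm z_1\otimes\dots\otimes z_r$. The sum is over all families $(c_k)_{0\le k\le|w|}$ in $[r]$ such that $c_k<_kc_{k'}$ for all $k'\ne k$, and the sign is that of the permutation sorting $(c_k)$. Here $z_j=(01)$ if $j$ is one of the $c_k$, $z_j=(0)$ if $j<_kc_k$ for some $k$, and $z_j=(1)$ otherwise.
\end{lemma}

\begin{proof}
Take a term $u$ of $TR(w)$, and assign $[0,1]$ to position $p$. The result is non-zero if and only if neither $(u_1,\dots,u_p)$ nor $(u_p,\dots,u_\ell)$ repeats a label. In that case position $p$ is written at time $|w|$. Let $c_k$ be the last entry of $(u_1,\dots,u_p)$ written at time $k$. The $c_k$ are distinct and still lie in $U$ at position $p$, which gives the inequalities. Conversely, the $c_k$ determine $u$ and $p$, because at time $k$ one has to delete exactly the remaining elements below $c_k$. The sign is read off from \eqref{eq:AW}.
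\end{proof}

\subsection{Formal operations}

A \emph{generic element} is an expression $a'[a_1|\dots|a_k]a''$ in which the $a_i$ are variables ranging over $\bar A$, while $a'$ and $a''$ are either $1$ or variables ranging over $\bar A'$ and $\bar A''$. A \emph{monomial} in generic elements $x_1,\dots,x_r$ is an expression $u'[u^1|\dots|u^l]u''$ whose entries are sequences of variables without equal neighbours. Each variable must occur in exactly one entry, the $A'$-variables in $u'$ and the $A''$-variables in $u''$. Only $u'$ and $u''$ may be empty.

A monomial with entries in $\cS_n$ defines a multilinear map for every triple of $\cS_n$-algebras, by the Koszul rule. A \emph{formal operation} $\BB(A',A,A'')^{\otimes r}\to\BB(A',A,A'')$ is given by a finite linear combination of monomials for each $r$-tuple of generic elements. Compositions, permutations and differentials of formal operations are formal. The following is a variant of the linear independence of interval cut operations \cite{MS}.

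\begin{lemma}\label{lem:detect}
If a formal operation vanishes for $A'=A=A''=C^*(Y)$ and all finite $1$-reduced simplicial sets $Y$, then all its coefficients are zero.
\end{lemma}

\begin{proof}
Fix a monomial. For each entry $u$, of length $\ell$, take a simplex $\Delta^{2\ell}$ with its $1$-skeleton collapsed and cut it at $v_p=2p$. Let $Y$ be the wedge of these simplices. Substitute for each variable the cochain dual to the face it receives, and evaluate on the tensor product of the top simplices. Our monomial gives $\pm1$.

Any monomial with a non-zero value has the same length and distributes the variables among the entries in the same way. Consider a cut contributing to it. The vertex $2p-1$ is received only by $u_p$, so it is interior to an interval with this label. An even vertex is received only by the labels of the adjacent odd vertices, once by each. There is thus no room for further intervals, and the monomial is the given one.
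\end{proof}

\section{The $\cE_n$-structure on the two-sided bar construction}\label{sec:action}

\subsection{Definition of maps}

Fix a basis element $w\in\cE(r)$ with $r\ge1$. We call the elements of $[r]$ \emph{colours}. A \emph{walk} $W$ for $w$ is a sequence of states $(U_p,k_p)$, $1\le p\le\ell$, where $\emptyset\ne U_p\subset[r]$ and the \emph{times} $k_p$ run from $k_1=0$ to $k_\ell=|w|$. With $c_p=\min_{k_p}U_p$, each step from $p$ to $p+1$ must be
\begin{itemize}
\item an \emph{opening}: $k_{p+1}=k_p$ and $U_p=U_{p+1}\setminus\{c_{p+1}\}$, or
\item a \emph{closing}: $k_{p+1}=k_p$ and $U_{p+1}=U_p\setminus\{c_p\}$, or
\item a \emph{switch}: $k_{p+1}=k_p+1$, $U_{p+1}=U_p$ and $c_{p+1}\ne c_p$.
\end{itemize}
Walks come in three types. The start of a \emph{left} walk and the end of a \emph{right} walk are called \emph{free}. All other extremities, including both of a \emph{middle} walk, are called \emph{bounded}. We require $U=[r]$ at a free extremity and $|U|=1$ at a bounded one.

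A \emph{bead} of colour $j$ is a maximal interval of positions $p$ with $j\in U_p$. It is \emph{free} if it contains a free extremity, and \emph{bounded} otherwise. A bead is \emph{opened} at its first position unless this is a free start, and \emph{closed} at its last position unless this is a free end. We order the beads by colour and then by position.

The \emph{label} $u_p$ is the bead of colour $c_p$ containing $p$. A bead is the label wherever it is opened or closed. Hence
\[
u(W)=(u_1,\dots,u_\ell)
\]
contains every bead and is a basis element of $\cS$. There are only finitely many walks with a given number of beads.

We now define a sign. Let $o_p=1$ if $u_p$ is opened at $p$ and $z_p=1$ if it is closed at $p$; otherwise these numbers are $0$. Let $\alpha=0$ for left walks and $\alpha=1$ otherwise. Let $\omega=1$ for right walks and $\omega=0$ otherwise. For $\nu\in\mathbb Z^\ell$ put $v_p=\nu_1+\dots+\nu_p$, and put $D_\gamma=\sum_{u_p=\gamma}(\nu_p+i_p)$ for each bead $\gamma$. Define
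\begin{align*}
e_1(\nu)&=K(\nu+1-o-z)+\sum_{\text{switches }p\to p+1}(v_p-\alpha),\\
e_2(\nu)&=K(\nu+i)+\sum_pi_pv_p,\\
e_3(\nu)&=\sum_{\beta\text{ bounded}}\ \sum_{\gamma<\beta}D_\gamma+\omega\Bigl(v_\ell+\sum_{\gamma\text{ free}}D_\gamma\Bigr),
\end{align*}
and $e(W)=e_1(0)+e_2(0)+e_3(0)$.

Suppose that $W$ has $b_j$ bounded beads of colour $j$, and $b$ bounded beads in total. According to the type of $W$, we define a map $\delta_W$ on $(A'\otimes\BB A)^{\otimes r}$, $(\BB A)^{\otimes r}$ or $(\BB A\otimes A'')^{\otimes r}$. It projects onto the summand with lengths $b_1,\dots,b_r$ and applies $t$ to each bar entry, using the Koszul rule. The result has one tensor factor for each bead, so that we can form
\[
\varphi_W=(-1)^{e(W)+b\,|u(W)|}\;u(W)\circ\delta_W ,
\]
with values in $A'$, $\bar A$ or $A''$. We put
\[
L_w=\sum_{W\text{ left}}\varphi_W,\qquad
M_w=(-1)^{|w|}\,\mathbf s^{-1}\!\!\sum_{W\text{ middle}}\!\!\varphi_W,\qquad
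R_w=\sum_{W\text{ right}}\varphi_W .
\]
Finally, for $x_1,\dots,x_r\in\BB(A',A,A'')$ we define
\begin{multline}\label{eq:action}
w(x_1,\dots,x_r)\eqKS\sum_{l\ge0}
L_{w^{(0)}}(x^{(0)})\otimes M_{w^{(1)}}(x^{(1)})\otimes\cdots\\
\cdots\otimes M_{w^{(l)}}(x^{(l)})\otimes R_{w^{(l+1)}}(x^{(l+1)}).
\end{multline}
Here the $w^{(s)}$ come from the iterated diagonal of $\cE(r)$, each $x_j$ is deconcatenated into $l+2$ pieces, and $x^{(s)}=x_1^{(s)}\otimes\dots\otimes x_r^{(s)}$. The sum is finite because each $M$ uses at least one bar entry. The operation of arity $0$ is $1[\,]1$.

\subsection{Cubes}\label{sec:cubes}

Let $Y$ be a finite $1$-reduced simplicial set and $C=C(Y)$. Let $\mathbf\Omega C$ be the cobar construction, with twisting cochain $t\colon y\mapsto\langle y\rangle$. Under the pairing of \cite[Secs.~5.2, 5.3]{Franz}, the two twisting cochains $t$ are transposes of each other, and $\BB(C^*(Y),C^*(Y),C^*(Y))$ is the dual of
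\[
\Omega=C\otimes\mathbf\Omega C\otimes C .
\]
The differential of $\Omega$ is twisted by $-(1\otimes t)\Delta$ on the left and by $(t\otimes1)\Delta$ on the right.

For a simplex $y$ put $\{y\}=\langle y\rangle$ if $\dim y\ge2$ and $\{y\}=1$ if $\dim y=1$. Also put $\hat y=(-1)^{\dim y}y$. For an $m$-simplex in the left, middle or right position, the differential reads
\begin{equation}\label{eq:dcube}
\begin{aligned}
dy&=\sum_{v=0}^{m-1}(-1)^{v}\bigl(\partial_vy-y[0,v]\,\{y[v,m]\}\bigr),\\
d\{y\}&=\sum_{v=1}^{m-1}(-1)^{v-1}\bigl(\{\partial_vy\}-\{y[0,v]\}\{y[v,m]\}\bigr),\\
d\hat y&=\sum_{v=1}^{m}(-1)^{v-1}\bigl(\widehat{\partial_vy}-\{y[0,v]\}\,\widehat{y[v,m]}\bigr).
\end{aligned}
\end{equation}
In each case we call the vertices in the range of summation \emph{active}.

Consider a tuple $(y',y_1,\dots,y_l,y'')$ of simplices with $\dim y_s\ge1$ and with $N$ active vertices altogether. A basis element of $I^{\otimes N}$ tells us to \emph{split} at, \emph{omit} or \emph{keep} each active vertex, according as the corresponding factor is $(0)$, $(1)$ or $(01)$. This produces a new tuple $(z',z_1,\dots,z_q,z'')$. We define
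\[
\chi\colon I^{\otimes N}\to\Omega
\]
by sending the basis element to $z'\{z_1\}\cdots\{z_q\}\hat z''$. The restriction of $\chi$ to a face of the cube is the map $\chi$ of the new tuple. Hence $\chi$ is a chain map by \eqref{eq:dcube}. The images of all maps $\chi$ span $\Omega$.

Now consider a single $m$-simplex of one of the three types, with $m\ge2$ in the middle case. By Lemma~\ref{lem:interval}, the terms of $w$ applied to the top cell of its cube are indexed by \emph{markings}. A marking consists of
\begin{itemize}
\item a decomposition of $[0,|w|]$ into consecutive intervals $J_v$ overlapping in their endpoints, one for each active vertex $v$, and
\item colours $c_{v,k}$ for $k\in J_v$ such that $c_{v,k}<_kc_{v,k'}$ for all $k'\ne k$ in $J_v$.
\end{itemize}
If there is no active vertex, there is one marking for $|w|=0$ and none otherwise.

In the $j$-th tensor factor, $v$ is kept if $j$ is one of the $c_{v,k}$, split if $j<_kc_{v,k}$ for some $k\in J_v$, and omitted otherwise. We count inactive vertices as split for all colours. The \emph{pieces} of colour $j$ are the resulting faces, except for the middle faces without a kept vertex, which $\chi$ replaces by $1$. A piece \emph{spans} the edges between its two split vertices, or between the free extremity and the nearest split vertex.

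\subsection{Some lemmas}

\begin{lemma}\label{lem:complexity}
If $w\in\cE_n$, then $u(W)\in\cS_{n+1}$ for every walk $W$.
\end{lemma}

\begin{proof}
Let two beads form an alternating subsequence of length $s\ge3$. Each of its $s-2$ interior positions lies in both beads, so there the label is the bead with the currently smaller colour. The order of the two colours therefore changes at least $s-3$ times, whence $s\le n+2$.
\end{proof}

\begin{lemma}\label{lem:sign}
We have $e_1(\nu)+e_2(\nu)+e_3(\nu)\equiv e(W)\pmod2$ for all $\nu$.
\end{lemma}

\begin{proof}
We work modulo $2$. The quadratic terms of $e_1$ and $e_2$ cancel, so we only have to compute the coefficient of each $\nu_p$. Let $\beta=u_p$, and let $S$, $O$, $Z$ be the numbers of switches, openings and closings among the steps after position $p$.

The number $\eta_q=1-z_q-i_q$ is $1$ if $q$ is the last occurrence of a bead that is never closed, and $0$ otherwise. Such beads are exactly the free beads of a right walk. Put $H=\sum_{q\ge p}\eta_q$, and let $\omega'$ be $1$ if $\beta$ is never closed and $0$ otherwise. The coefficient of $\nu_p$ in $e_1+e_2$ is
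\begin{equation}\label{eq:coeff}
S+\sum_{q\ge p}i_q+\sum_{q\in Q}o_q+\sum_{q\in Q}\eta_q,
\end{equation}
where $Q$ is the set of positions forming an inversion with $p$.

From $\ell-p=S+O+Z$ and $\sum_{q\ge p}z_q=Z+1-\omega$ we get $\sum_{q\ge p}i_q\equiv S+O+\omega+H$. A position $q$ with $u_q\ne\beta$ lies in $Q$ if and only if exactly one of $u_q>\beta$ and $q>p$ holds. Therefore
\begin{align*}
\sum_{q\in Q}o_q&\equiv\#\{\gamma>\beta\text{ that are opened}\}+O,\\
\sum_{q\in Q}\eta_q&\equiv\#\{\gamma>\beta\text{ that are never closed}\}+H+\omega'.
\end{align*}
So \eqref{eq:coeff} is congruent to $\#\{\gamma>\beta\text{ bounded}\}+\omega+\omega'$. This is also the coefficient of $\nu_p$ in $e_3$.
\end{proof}

Call a cut of $[0,m]$ for $u(W)$ \emph{good} if no bead receives a vertex twice and each bounded bead receives at least three vertices.

\begin{lemma}\label{lem:bijection}
For each type, markings correspond bijectively to pairs consisting of a walk and a good cut, in such a way that the following hold.
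\begin{enumerate}
\item The pieces of colour $j$ are the faces received by the beads of colour $j$.
\item The kept vertices of a bead are those of its intervals $[v_{p-1},v_p]$, with $v_{p-1}$ removed if $o_p=1$ and $v_p$ removed if $z_p=1$.
\item Every switch $p\to p+1$ has $v_p$ active, and $\#J_v-1$ of them have $v_p=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a walk $W$ and a good cut. The positions whose intervals contain a vertex $v$ form a segment $W_v$ of the walk with pairwise distinct labels. The segments $W_{v-1}$ and $W_v$ share one position, namely the one covering the edge $[v-1,v]$.

Suppose that $0$ is inactive. As long as $W_0$ has made only openings, every bead present has already been a label, so its next step must also be an opening. Thus $W_0$ consists of openings and is determined by its last state. Symmetrically, if $m$ is inactive, then $W_m$ consists of closings and is determined by its first state. This settles the case $m=0$, and we assume $m\ge1$.

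Let $v$ be active, and let $J_v$ be the set of times in $W_v$. An opening followed by a closing repeats a label. At each time $k$, the segment $W_v$ therefore makes some closings and then some openings. Call the position between the two groups the \emph{pivot}, and let $c_{v,k}$ be the colour of its label. A bead of colour $j$ that meets $W_v$ is of exactly one of the following kinds.
\begin{itemize}
\item[(a)] It is closed or opened by a step of $W_v$, say at time $k$. Then $j<_kc_{v,k}$. The bead is the label at a position of $W_v$ other than a pivot, hence at no pivot.
\item[(b)] It is present throughout $W_v$ and is the label of a pivot.
\item[(c)] It is present throughout $W_v$ and is never the label. Then $c_{v,k}<_kj$ for all $k\in J_v$.
\end{itemize}
By (b), the $c_{v,k}$ are distinct and define a marking. In the three cases, $v$ is respectively split, kept and omitted for $j$. It is not kept for any colour absent from $W_v$. Since the cut is good, each bounded bead has a kept vertex. This proves (1)--(3).

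Conversely, fix a marking. The state on each edge is forced. Its time is the common endpoint of the adjacent intervals $J_v$, or $0$ or $|w|$ next to an inactive vertex. Its set consists of the colours having a piece that spans the edge. This set is non-empty because the edge has an active vertex. The state at a free extremity is forced as well, and so are the segments at inactive vertices.

It remains to connect the states $(U^-,\min J_v)$ and $(U^+,\max J_v)$ on the two sides of an active vertex $v$. The sets $U^-$ and $U^+$ contain the same non-split colours, among them all $c_{v,k}$. By (a)--(c), we must close the split colours in $U^-$ and open those in $U^+$, and no others. A colour $j$ can be closed or opened at time $k$ only if $j<_kc_{v,k}$, and it must be absent from the pivot at every such time. So it has to be closed at the first such time and opened at the last one. At a fixed time, closings must occur in increasing order and openings in decreasing order. Hence $W_v$ is unique.

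This prescription does define a segment. When time $k$ begins, the colours present that are below $c_{v,k}$ are exactly those to be closed at that time. The colours opened afterwards are absent and below $c_{v,k}$. Each label belongs to a bead being closed, a bead being opened, or a pivot, so all labels are distinct. In particular, the minimum changes whenever the time increases, as required for a switch. The segments combine to a walk and a cut. The cut is good because the bounded beads correspond to pieces with a kept vertex.
\end{proof}

\subsection{Proof of the operad relations}

\begin{theorem}\label{thm:action}
For any triple of $\cS_{n+1}$-algebras, formula \eqref{eq:action} defines a natural $\cE_n$-algebra structure on $\BB(A',A,A'')$. The map $\iota'$ is a morphism of $\cE_n$-algebras.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:complexity}, each $w\in\cE_n$ gives a formal operation with entries in $\cS_{n+1}$. The axioms for an action are identities between formal operations. By Lemma~\ref{lem:detect}, we may check them in the setting of Section~\ref{sec:cubes}.

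There $L_w$, $M_w$ and $R_w$ are the transposes of the maps sending $y$, $\langle y\rangle$ and $y$, respectively, to
\begin{equation}\label{eq:theta}
\sum_W(-1)^{e(W)}\,\delta^W AW_{u(W)}(y).
\end{equation}
Here $W$ runs through the walks of the relevant type, and $\delta^W$ applies $t$ to the factors of the bounded beads and concatenates factors of equal colour. (The additional signs in $\varphi_W$ and $M_w$ come from the rule $(\varphi\psi)^*=(-1)^{|\varphi||\psi|}\psi^*\varphi^*$.) Thus \eqref{eq:action} is the transpose of a map $\Theta_w\colon\Omega\to\Omega^{\otimes r}$, obtained by distributing $w$ over the simplices via the diagonal, applying \eqref{eq:theta} and concatenating. We claim that
\begin{equation}\label{eq:intertwine}
\Theta_w\circ\chi=\chi^{\otimes r}\circ w\colon I^{\otimes N}\to\Omega^{\otimes r}
\end{equation}
for all maps $\chi$.

Face inclusions of cubes are morphisms of $\cE$-coalgebras, so it suffices to check this on the top cell. Both sides are built from the diagonal of $\cE$ in the same way, so it suffices to consider a single simplex. Since $Y$ is $1$-reduced, only good cuts contribute to \eqref{eq:theta}. By Lemma~\ref{lem:bijection}, the two sides have the same terms up to sign.

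Consider the sign of a marking. Moving the factors of $w$ to their vertices gives the exponent $\sum_v(\#J_v-1)(v-\alpha)$. By Lemma~\ref{lem:interval}, the remaining sign is that of reordering the factors $(01)$ from the order by vertex and time to the order by colour and vertex. By Lemma~\ref{lem:bijection}(2), this moves consecutive blocks of sizes $\nu_p+1-o_p-z_p$ into the order of their labels. Together with part (3) of that lemma, this gives the exponent $e_1(\nu)$.

The interval cut has the exponent $e_2(\nu)$. The face received by $\gamma$ has dimension $D_\gamma$, so $\delta^W$ and the signs in $\hat y$ on both sides contribute $e_3(\nu)$. Lemma~\ref{lem:sign} now proves \eqref{eq:intertwine}. It also holds in arity $0$, since $\chi$ preserves counits. As each $I^{\otimes N}$ is an $\cE$-coalgebra and the images of the chain maps $\chi$ span $\Omega$, the maps $\Theta_w$ make $\Omega$ an $\cE$-coalgebra. Its dual is an $\cE$-algebra, as required.

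If all $x_j$ lie in the image of $\iota'$, then only $l=0$ and walks without bounded beads contribute to \eqref{eq:action}. The map $R_{w^{(1)}}$ is then applied to units and gives $1$ if $|w^{(1)}|=0$ and $0$ otherwise. The left walks without openings are exactly the terms of $TR(w)$. For them $e_1=e_2$ and $e_3=0$, so they occur with the sign $+1$. Hence $\iota'$ is a morphism.
\end{proof}

\begin{remark}\label{rem:unpointed}
Augmentations are not needed if one replaces $\bar A$ by $A/\kk1$. Formula \eqref{eq:action} makes sense with bar entries in $A$. A bounded bead that is the label only once either has two equal neighbours or constitutes an entire middle walk. The tensors with a bar entry $1$ therefore span an ideal. The normalized complex is thus a quotient $\cE_n$-algebra of $\BB(\kk\oplus A',\kk\oplus A,\kk\oplus A'')$, where new units have been adjoined.
\end{remark}

\subsection{The product}

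For an hga $A$, the bar construction is a dg bialgebra, whose product is determined by the twisting cochain $\EE(\aa,\bb)=t(\aa\cdot\bb)$. Put $a\act\bb=\EE([a],\bb)$ for $a\in\bar A$, and $1\act\bb=\epsilon(\bb)$. The defining properties of $\EE$ \cite[Sec.~2.4]{Franz} give
\begin{equation}\label{eq:hga}
\begin{aligned}
t(\aa\cdot\bb)&=t(\aa)\act\bb+\epsilon(\aa)\,t(\bb),\\
(a_1a_2)\act\bb&\eqKS(a_1\act\bb^{(1)})(a_2\act\bb^{(2)}),\\
d(\act)(a,\bb)&\eqKS t(\bb^{(1)})\,(a\act\bb^{(2)})-(a\act\bb^{(1)})\,t(\bb^{(2)}).
\end{aligned}
\end{equation}

\begin{proposition}
The order $2<1$ in $\cE_1(2)$ acts by the product \eqref{eq:prod}. Hence the order $1<2$ acts by its opposite $*$.
\end{proposition}

For $A'=\kk$, formula \eqref{eq:prod} is the Kadeishvili--Saneblidze product in the form used in \cite{Franz}.

\begin{proof}
We first check that the product $\mu$ given by \eqref{eq:prod} is a chain map. Its commutator with $d_\otimes$ consists of two terms, with $d(\act)$ in the left and in the right factor. By \eqref{eq:hga}, the map $\lambda\mu-\mu(\lambda\otimes1+1\otimes\lambda)$ is the negative of the first term, and $\rho\mu-\mu(\rho\otimes1+1\otimes\rho)$ equals the second. So $d(\mu)=0$.

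Apart from the one-state middle walk $\{2\}$, every walk for the order $2<1$ alternates between $\{1\}$ and $\{1,2\}$. Hence \eqref{eq:action} is formula \eqref{eq:prod}, except that $E_k$ may be multiplied by signs $\sigma'_k$, $\sigma_k$, $\sigma''_k$ in the three factors. These signs are $1$ for $k=0$. Apply the Leibniz rule to the products of $a'[\,]1$, $1[a]1$ and $1[\,]a''$ with $1[b_1|\dots|b_k]1$, and look at the monomial having $b_1E_{k-1}(-;b_2,\dots,b_k)$ in the left, middle or right factor, respectively. It arises once from the term with $E_k$ and once from the term with $E_{k-1}$. Since both products are chain maps, the signs do not depend on $k$.
\end{proof}

\section{The Eilenberg--Moore theorem}\label{sec:em}

Let $A'\to\tilde A\leftarrow A''$ complete our triple to a commutative square of $\cS_{n+1}$-algebras. Theorem~\ref{thm:action} gives natural morphisms of $\cE_n$-algebras
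\begin{equation}\label{eq:zigzag}
\BB(A',A,A'')\longrightarrow\BB(\tilde A,\tilde A,\tilde A)\xleftarrow{\ \iota'\ }\tilde A .
\end{equation}
The augmentation $f_1\colon\BB(\tilde A,\tilde A,\tilde A)\to\tilde A$ of the bar resolution is a homotopy equivalence, and $f_1\iota'=1$. So $\iota'$ is a quasi-isomorphism, and \eqref{eq:zigzag} induces the same map in cohomology as $f_1\colon\BB(A',A,A'')\to\tilde A$. This completes the proof of Theorem~\ref{thm:1}.

\begin{theorem}\label{thm:em}
Let \eqref{eq:square} be a pull-back of pointed spaces, where $p$ is a Serre fibration with fibre $F$, and let $\kk$ be a principal ideal domain. Suppose that $B$ and $X$ are path-connected and that $\pi_1(B)$ acts trivially on $H^*(F)$. Suppose also that $H^*(F)$ is of finite type, or that $H^*(B)$ and $H^*(X)$ are. Then \eqref{eq:zigzag} is a natural zigzag of quasi-isomorphisms of $\cE$-algebras between $\BB(C^*(X),C^*(B),C^*(E))$ and $C^*(\tilde E)$.
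\end{theorem}

\begin{proof}
Under these hypotheses $f_1$ is a quasi-isomorphism by Gugenheim--May \cite[Ch.~3]{GM}; see \cite[Thm.~4.1]{Franz}.
\end{proof}

In particular, over a finite prime field the operations \eqref{eq:action} compute the Steenrod operations in $H^*(\tilde E)$.

\section{Comparison with the $\Ainf$-structure}\label{sec:compare}

We recall the maps of \cite[Sec.~3.1]{Franz}; their signs will not matter. For $x=a'[a_1|\dots|a_k]a''$ put $\vec x=[a_1|\dots|a_k]a''$ and, if $A'=A$, also $S(x)=[a'-\epsilon(a')|a_1|\dots|a_k]a''$. Set $h_1=1$ and
\begin{align*}
h_r(x_1,\dots,x_r)&=\pm\,a_1'\otimes\vec x_1\cdot S\,h_{r-1}(x_2,\dots,x_r),\\
m_r(x_1,\dots,x_r)&=\pm\,a_1'\,\EE\bigl(\aa_1^{(1)},S\,h_{r-1}(x_2^{(1)},\dots,x_r^{(1)})\bigr)\otimes x_1^{(2)}\cdots x_r^{(2)}
\end{align*}
for $r\ge2$, with the additional term $\pm a_1'\epsilon(a_2')\otimes\vec x_1\cdot\vec x_2$ in $m_2$. Here $x^{(1)}\in\BB(A',A',\kk)$ and $x^{(2)}\in\BB(\kk,A,A'')$ come from deconcatenation. Franz proves that the $m_r$ form an augmented $\Ainf$-structure, and that the maps $f_r=f_1h_r$ form an $\Ainf$-morphism $f\colon\BB(\tilde A,\tilde A,\tilde A)\Rightarrow\tilde A$.

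We compare the structures by acyclic models, in the spirit of \cite{Fresse:bar}. A sequence in the variables of generic elements $x_1,\dots,x_r$ is \emph{ordered} if
\begin{itemize}
\item the variables of each $x_i$ appear in their given order, all occurrences of one preceding all occurrences of the next, and
\item a subsequence $(a,b,a)$ with $a$ from $x_i$ and $b\ne a$ from $x_j$ occurs only if $i<j$.
\end{itemize}
Such a sequence lies in $\cS_2$. A monomial is ordered if the concatenation of its entries is, and a formal operation is ordered if all its monomials are.

Ordered operations are closed under composition without permutations. Indeed, the relative pattern of two variables in a composite is that of the inner monomial if they lie in the same entry of it, and that of their entries in the outer monomial otherwise. They are also closed under the differential, since the external differential is ordered and deleting entries from a sequence preserves both conditions. The product \eqref{eq:prod} and the maps $m_r$ are ordered: they keep the order within each argument, and each operation $E_k$ in them takes its first input from earlier arguments than its other inputs.

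Fix $x_1,\dots,x_r$, and treat their variables as cocycles of degree $0$. Let $P$ be the complex spanned by all monomials, and $P^o$ the subcomplex spanned by the ordered ones.

\begin{lemma}\label{lem:acyclic}
Sending each monomial of degree $0$ to $1$ gives quasi-isomorphisms $P\to\kk$ and $P^o\to\kk$.
\end{lemma}

\begin{proof}
Apply the quasi-isomorphisms $\cS(j)\to\kk$ to all entries of the monomials in $P$. Filtering by length, we see that this gives a quasi-isomorphism. Its target is the normalized chain complex of the nerve of the poset of all sets of $A$-variables, and this nerve is contractible.

We turn to $P^o$. A sequence of length $\ell$ has $\ell+1$ gaps, including the two outer ones. Call a gap \emph{separating} if no variable occurs on both sides, all $A'$-variables are to its left and all $A''$-variables to its right. A monomial is the same as a sequence together with a non-empty set of separating gaps. Let $T\subset\cS_2$ be the subcomplex spanned by the ordered sequences that have a separating gap.

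Consider the chain map $P^o\to T$ that concatenates monomials of length $0$ and annihilates the others. Filter by the degree of the sequence. In the associated graded complex, each sequence contributes the chain complex of the simplex whose vertices are its separating gaps. Hence $P^o\to T$ is a quasi-isomorphism.

We show $T\simeq\kk$ by induction on the number of variables, starting from the empty sequence. Let $a'[a_1|\dots|a_k]a''$ be the last argument containing a variable. Put $z=a_k$ if $k>0$. Otherwise put $z=a''$ if this is a variable, and $z=a'$ if not. The variable $z$ occurs exactly once in each ordered sequence. Substituting $1$ for it gives a chain map $T\to T'$ to the complex for the remaining variables.

For a sequence $u$ let $\bar u$ be obtained by deleting $z$ and merging its neighbours if they are equal. Filter $T$ by the degree of $\bar u$. One recovers $u$ from $\bar u$ by inserting $z$ into a gap or by replacing an entry $a$ with $(a,z,a)$. In the associated graded complex, these possibilities are the vertices and edges of a subdivided interval. Those that lie in $T$ form a non-empty subinterval:
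\begin{itemize}
\item for $z=a'$, from the left end to the last separating gap of $\bar u$;
\item for $z=a''$, from the first separating gap to the right end;
\item for $z=a_k$, from the gap after the preceding variable of the same argument to the gap before $a''$, with the ends of $\bar u$ used for missing variables.
\end{itemize}
So $T\to T'$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We construct ordered formal operations $g_r$ on the augmentation ideal, starting from $g_1=1$. The $r$-th equation for an $\Ainf$-morphism has the form $d(g_r)=Z_r$, where $Z_r$ is composed of the $m_s$, the product \eqref{eq:prod} and the $g_s$ with $s<r$. Thus $Z_r$ is ordered, and the previous equations imply $d(Z_r)=0$. By Lemma~\ref{lem:detect} this identity holds coefficientwise.

We define $g_r$ on generic elements by induction on their total length $k$. Since the external differential lowers $k$, the equation asks at each stage for a primitive of an already known cocycle in $P^o$, of degree $2-r-k$. By Lemma~\ref{lem:acyclic}, a primitive exists if $r+k>2$. For $r=2$ and $k=0$ the cocycle is $\pm(a'b'-b'a')[\,]a''b''$, which maps to $0\in\kk$ and hence also has a primitive.

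For $r\ge2$ we let $g_r$ vanish whenever an argument is the unit. This gives a natural augmented $\Ainf$-morphism $g$, which is an isomorphism because $g_1=1$. For $\cS$-algebras and the product $*$, use $P$ in place of $P^o$. The cocycle of degree $0$ is then $\pm a'b'[\,](a''b''-b''a'')$.
\end{proof}

\begin{remark}
On the image of $\iota'$ the products $m_2$ and $*$ agree, and the higher $m_r$ vanish. In the last construction we may therefore take $g_r=0$ on this image for $r\ge2$, so that $g\circ\iota'=\iota'$. The formulas above also give $f\circ\iota'=1$. Hence $g$ identifies Franz's morphism $f$ with the first arrow of \eqref{eq:zigzag} followed by an $\Ainf$ left inverse of the second.
\end{remark}

\section{Limits of the construction}\label{sec:limits}

\begin{proof}[Proof of Theorem~\ref{thm:3}\,(i)]
Let $A$ be the free $\cS_{n+1}$-algebra on two cocycles $a$, $b$ of degree $0$, and let $A'=A''=\kk$. The boundary of an alternating $n$-simplex in $\cE_{n+1}(2)$ is a cycle $z=w\pm w'\in\cE_n(2)$, where $w$ and $w'$ are the two alternating $(n-1)$-simplices. It acts trivially on the cohomology of any $\cE_{n+1}$-algebra.

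Each of $w$ and $w'$ has exactly one middle walk with one bead of each colour. It consists of an opening, $n-1$ switches and a closing. The cocycle $z([a],[b])\in\BB A$, of degree $-n-1$, therefore has the length-one component $\pm[u]\pm[u']$, where $u$ and $u'$ are the two alternating sequences of length $n+2$ in $a$ and $b$. The summand of $\BB A$ that is bilinear in $a$ and $b$ vanishes below degree $-n-1$. So this cocycle is not a coboundary.
\end{proof}

For $n=1$, this and Theorem~\ref{thm:2} show that the Carlson--Franz product need not be commutative in cohomology, a point left open in the introduction of \cite{Franz}. It is commutative for $\cS_3$-algebras by Theorems~\ref{thm:1} and~\ref{thm:2}, in agreement with \cite{Carlson}.

\begin{proof}[Proof of Theorem~\ref{thm:3}\,(ii)]
Suppose that such a product exists. By naturality, its value on generic elements with variables of given degrees is determined by the case of free generators. There it is multilinear in the generators, as one sees by substituting a sum of two generators for one of them. It is therefore a combination of monomials in which variables may be replaced by their differentials.

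Write $Lx=\iota'(x)$, $Rx=\iota''(x)$ and $Mx=1[x]1$, and let $[-,-]$ be the graded commutator. Let $a$, $b$, $c$ be cocycle variables of degree $0$, so that $dMa=La-Ra$. Put $\gamma=(a,b,a)+(b,a,b)$. The multiples of $\gamma$ are the only bilinear cocycles of degree $-1$, and
\[
d(b,a,b)=ab-ba,\qquad d(a,b,a,b)=d(b,a,b,a)=\gamma .
\]

\emph{Step 1.} Listing the monomials of degree $-1$ and applying the Leibniz rule gives
\begin{align*}
La\cdot Mb&=a[b]1+Lq(a,b),& Ma\cdot Lb&=b[a]1+Lp(a,b),\\
Ma\cdot Rb&=1[a]b+Rq'(a,b),& Ra\cdot Mb&=1[b]a+Rp'(a,b),
\end{align*}
with $dq=dq'=0$ and $dp=-dp'=ab-ba$. (The leading coefficients are $1$ because the coefficients of a coboundary of degree $0$ add up to $0$.) In particular, $q$ and $q'$ are symmetric. Thus $[Ma,Lb]=L(p-q)$, and $p-q$ is $(b,a,b)$ plus a multiple of $\gamma$.

Now $[Ma,-]$ is a derivation. Substituting $bc$ for $b$ in $\gamma$ produces the sequence $(a,b,c,a)$, which the derivation rule does not allow. The multiple is therefore zero. The same argument applies on the right, so that
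\begin{equation}\label{eq:pq}
p-q=(b,a,b),\qquad p'-q'=(a,b,a).
\end{equation}

\emph{Step 2.} Let $y$ be an $A'$-variable of degree $-1$, not assumed to be a cocycle. By Step~1, the element $d[Ma,Ly]=[La-Ra,Ly]-[Ma,L\,dy]$ has length $0$. So $y[a]1$ does not occur in $[Ma,Ly]$. This commutator is then the image under $L$ of a combination of
\[
(y,a,y),\qquad(a,y,a),\qquad(a,dy,a,dy),\qquad(dy,a,dy,a).
\]
On substituting $yc$ for $y$, the last three produce distinct sequences with $c$ between two occurrences of $a$. The derivation rule excludes these. Hence $[Ma,Ly]$ is a multiple of $L(y,a,y)$. The same holds with $R$ in place of $L$.

\emph{Step 3.} The Leibniz rule also gives
\[
Ma\cdot Mb=1[a|b]1-1[b|a]1+M\zeta+L\theta+R\theta'
\]
for bilinear expressions $\zeta$ of degree $-1$ and $\theta$, $\theta'$ of degree $-2$. Taking $A'=A=A''$, applying $f_1d$ and using \eqref{eq:pq}, we get
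\begin{equation}\label{eq:contra}
d\theta+d\theta'=q-p'-p+q'=-\gamma .
\end{equation}

Write $\theta^+=\theta(a,b)+\theta(b,a)$, and similarly for $\zeta$ and $\theta'$. Then $[Ma,Mb]=M\zeta^++L\theta^++R\theta'^+$. Its differential has length $0$, so $\zeta^+$ is a multiple of $\gamma$. For an $A'$-variable $c$, consider the component in $L\bar A'$ of the Jacobi identity
\[
[[Ma,Mb],Lc]=[Ma,[Mb,Lc]]+[Mb,[Ma,Lc]].
\]
By Step~2, every sequence on the right begins and ends with the same variable. This is also true for $[M\zeta^+,Lc]$, which contributes a combination of $(c,\zeta^+,c)$ and $(\zeta^+,c,\zeta^+)$. The term $[R\theta'^+,Lc]$ does not contribute. The remaining term is $\theta^+c-c\,\theta^+$, and none of its sequences begins and ends with the same variable. Hence $\theta^+=0$.

So $\theta$ is a multiple of $(a,b,a,b)-(b,a,b,a)$, and $d\theta=0$. Using $Rc$ instead of $Lc$, we find $d\theta'=0$. This contradicts \eqref{eq:contra}.
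\end{proof}

\begin{remark}
No product on $\BB(A',A,A'')$ can make $f_1$ itself multiplicative in general. Take $A=\kk$, $A'=A''=C^*(S^1)$ and $\tilde A=C^*(S^1\times S^1)$ for the simplicial circle $S^1=\Delta^1/\partial\Delta^1$. The two products of the pulled-back $1$-cochains are, up to sign, dual to the two triangles of the torus. Only one of them lies in the image of $f_1$, so this image is not a subalgebra.
\end{remark}

\end{document}
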